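\documentclass[reqno]{amsart}
\usepackage{amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
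\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Derived Categories of Calabi-Yau Supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a reconstruction theorem for derived categories of supermanifolds which, unlike the theorem of Bondal and Orlov, applies in the Calabi-Yau case. If the dual of the fermionic sheaf of $\M$ is ample, possibly after a twist by the Berezinian, then every Fourier-Mukai partner of $\M$ has the same projectivized odd cotangent bundle as $\M$, and there are only finitely many partners. No assumption is made on the dimension, and $\M$ need be neither projected nor projective. We then find all the partners of all the non-projected Calabi-Yau supermanifolds of dimension $n|2$ in this class. Each of them is determined by its derived category, except in one family over $\PP^1\times\PP^1$, where the derived category remembers exactly a $j$-invariant. This family also shows that a projective supermanifold can be derived equivalent to a non-projective one.
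\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we ask how much of a supermanifold can be recovered from its derived category. Calabi-Yau supermanifolds entered string theory as targets for mirror symmetry and for the B-model \cite{Sethi,Witten,AV}, and the derived category is what the B-model sees of its target. Cacciatori, Noja and Re \cite{CNR} classified the non-projected supermanifolds of dimension $2|2$ over $\PP^2$, and found that they are Calabi-Yau and carry no non-trivial even invertible sheaf. The reconstruction method of Bondal and Orlov \cite{BO}, extended to Gorenstein varieties by Ballard \cite{Ballard}, needs an ample or anti-ample canonical sheaf, so it says nothing about such spaces. The reconstruction of superschemes by Dubey and Mallick \cite{DM} uses the tensor product, which derived equivalences do not preserve.

We show that the fermionic sheaf can take over the role of the canonical sheaf. Odd directions make Hochschild cohomology non-zero in arbitrarily large degree. When the dual of the fermionic sheaf is ample, this ring is, in large degrees, the homogeneous coordinate ring of the projectivized odd cotangent bundle. Our main result, Theorem \ref{main}, states that every Fourier-Mukai partner is then obtained from this one projective supermanifold by pushing its structure sheaf forward along one of finitely many projective bundle maps. The theorem allows a twist by the Berezinian, so it covers ample and anti-ample Berezinian sheaves as well.

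We then construct equivalences, and show that a second projective bundle map can produce a new partner. Finally, in Theorem \ref{torelli}, we settle the question for non-projected Calabi-Yau supermanifolds of odd dimension $2$ with ample dual fermionic sheaf, in every even dimension. Derived equivalence implies isomorphism, except in one family $\M_{a,b}$ over $\PP^1\times\PP^1$, for which the complete derived invariant is the $j$-invariant of the cubic $y^2=(x-a)(x-b)(x+a+b)$.

Two ideas are borrowed. The bigraded Hochschild ring is the one Orlov \cite{Orlov} used to prove the derived invariance of the canonical ring. The use of Koszul objects to detect base points comes from the theory of support varieties \cite{AB,BIK}.

\medskip
\noindent\emph{Conventions.} A \emph{supermanifold} is a smooth, proper, connected superscheme over $\C$. If $\M$ has dimension $n|m$, we write $Y$ for its reduced manifold, $\J$ for the ideal generated by the odd functions, and $\F=\J/\J^2$ for the \emph{fermionic sheaf}, regarded as an ordinary vector bundle of rank $m$ on $Y$. Primes denote the same objects for a second supermanifold $\M'$. We give the Berezinian $\Ber_\M$ of the cotangent sheaf the parity for which $\Ber_\M[n]$ is the dualizing complex. Up to parity, its restriction to $Y$ is
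\[
B=K_Y\otimes\det\F^* .
\]
We call $\M$ \emph{Calabi-Yau} if $\Ber_\M$ is trivial up to parity, \emph{split} if $\OO_\M\cong\bigwedge\F$, and \emph{projected} if it retracts onto $Y$. It is \emph{projective} if it embeds in some $\PP^{N|N'}$; this holds if and only if an ample line bundle on $Y$ extends to $\M$ \cite{LPW}.

If $m=1$, then $\M$ is split. If $m=2$, supermanifolds are classified by the triples $(Y,\F,\omega)$ with $\omega\in H^1(\T_Y\otimes\det\F)$, and being split, being projected and having $\omega=0$ are equivalent \cite[Ch.~4, \S2]{Manin}.

We denote by $D(\M)$ the unbounded derived category of $\mathbb Z/2$-graded quasi-coherent sheaves. Its $\Hom$ spaces have an even and an odd part, isomorphisms are even, and functors between such categories are derived. We use the following facts, for which see \cite[\S3]{BHP}: coherence of proper direct images, the projection formula, base change for direct images under flat morphisms, compact generation of $D(\M)$, and the formula $g^!=g^*(-)\otimes\Ber_g[d]$ for the right adjoint of $g_*$ when $g$ is smooth and proper of even relative dimension $d$. As for schemes, the compact objects are the perfect complexes. Points are closed, and $\C_x$ is the skyscraper sheaf at $x$. If $z_1,\dots,z_n$ are even coordinates centred at $x$, then
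\[
P_x=\OO_{\M,x}/(z_1,\dots,z_n)
\]
is a perfect complex and a sheaf of finite length.

\section{Fourier-Mukai Partners and the Hochschild Ring}

\begin{definition}[Fourier-Mukai partners]
Two supermanifolds $\M,\M'$ are \emph{Fourier-Mukai partners}, or \emph{derived equivalent}, if for some $K\in D(\M\times\M')$ the functor
$\Phi_K=\pr'_*(\pr^*(-)\otimes K):D(\M)\to D(\M')$ is an equivalence.
\end{definition}

We do not discuss whether an abstract equivalence of triangulated categories must have a kernel. For $G\in D(\mathcal N\times\M)$ we write $G*K\in D(\mathcal N\times\M')$ for the convolution, and $\OO_\Delta$ for the structure sheaf of the diagonal.

\begin{lemma}\label{theta}
Let $\M,\M'$ be partners. Then $n=n'$, and there is an equivalence $\Theta:D(\M\times\M)\to D(\M'\times\M')$ which preserves convolutions, sends $\OO_\Delta$ to $\OO_{\Delta'}$, and satisfies
$\Theta(G\otimes\pr_2^*\Ber_\M)\cong\Theta(G)\otimes\pr_2^*\Ber_{\M'}$ naturally in $G$.
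\end{lemma}

\begin{proof}
For any supermanifold $\mathcal N$, the objects $P\boxtimes Q$ with $P,Q$ perfect are compact generators of $D(\mathcal N\times\M)$. Indeed, if $G$ is right orthogonal to all of them, then $G\otimes Q^\vee$ has zero direct image on $\mathcal N$ for every $Q$. Hence, for $U\subset\mathcal N$ affine, $G|_{U\times\M}$ has zero direct image under the affine map to $\M$, and $G=0$.

The functor $G\mapsto G*K$ commutes with direct sums and sends $P\boxtimes Q$ to $P\boxtimes\Phi_K(Q)$. By the K\"unneth formula it is fully faithful on the shifts of these generators, and their images are compact generators. So it is an equivalence. Taking $\mathcal N=\M'$ we find $K'$ with $K'*K\cong\OO_{\Delta'}$. Then $K*K'*K\cong\OO_\Delta*K$, so $K*K'\cong\OO_\Delta$. We set $\Theta(G)=K'*G*K$.

Regard $K'$ also as an object on $\M\times\M'$. For every $G\in D(\M\times\M')$, base change to the diagonal and duality give
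\[
\Hom(G,K)=\Hom(G*K',\OO_\Delta)=\Hom(\pr_*(G\otimes K'),\OO_\M)
=\Hom(G,K'^\vee\otimes\pr'^*\Ber_{\M'}[n']).
\]
Using $K'*G$ instead, we get $K\cong K'^\vee\otimes\pr^*\Ber_\M[n]$. Therefore
\begin{equation}\label{serre}
K\otimes\pr^*\Ber_\M[n]\cong K\otimes\pr'^*\Ber_{\M'}[n'].
\end{equation}
Applied to $P_x$, this gives $\Phi_K(P_x)[n]\cong\Phi_K(P_x)\otimes\Ber_{\M'}[n']$ up to parity. As $\Phi_K(P_x)$ is non-zero and perfect, hence bounded, we have $n=n'$. The last assertion now follows from \eqref{serre}.
\end{proof}

Fix a sign $\varepsilon=\pm1$ and let $\B=\Ber_\M^{\otimes2\varepsilon}$, an invertible sheaf of rank $1|0$. The \emph{Hochschild ring} of $\M$ is
\[
A=\bigoplus_{k,l\ge0}A^{k,l},\qquad A^{k,l}=\Hom(\OO_\Delta,\OO_\Delta\otimes\pr_2^*\B^l[k]).
\]
If $a\in A^{k,l}$ has parity $|a|$ as a morphism, we give it the total parity $k+|a|$. The product of $a$ and $b\in A^{k',l'}$ is the Yoneda product multiplied by $(-1)^{|a|k'}$. This sign turns graded commutativity into supercommutativity for the total parity. By Lemma \ref{theta}, a derived equivalence induces an isomorphism of bigraded superalgebras
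\begin{equation}\label{ringiso}
A\longrightarrow A',\qquad a\longmapsto a'=\Theta(a).
\end{equation}

\section{The Odd Cotangent Bundle and Positivity}

The algebra $\Sym(\Pi\T_\M)$ is locally $\OO_\M[y_1,\dots,y_m\,|\,\xi_1,\dots,\xi_n]$, where the even variables $y_i$ correspond to the odd coordinate vector fields. The \emph{projectivized odd cotangent bundle} is the $\PP^{m-1|n}$-bundle
\[
\pi:\Z=\Proj\Sym(\Pi\T_\M)\longrightarrow\M .
\]
It is empty if $m=0$. Its reduction is $p:Z=\Proj\Sym\F^*\to Y$. We write $L$ for the restriction of $\OO_\Z(1)$ to $Z$, so that $p_*L=\F^*$ and
\begin{equation}\label{KZ}
K_Z\cong L^{-m}\otimes p^*B .
\end{equation}
We also put $\OO(k,l)=\OO_\Z(k)\otimes\pi^*\B^l$. Its reduction is $H_{k,l}=L^k\otimes p^*B^{2\varepsilon l}$.

\begin{definition}[Positive supermanifold]
A supermanifold with $m\geq1$ is \emph{positive} if the $\mathbb Q$-divisor class $L+t\,p^*B$ is ample on $Z$ for some $t\in\mathbb Q$.
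\end{definition}

\begin{example}
If $m\ge1$ and one of $\F^*$, $B$, $B^{-1}$ is ample, then $\M$ is positive. A Calabi-Yau supermanifold with $m\ge 1$ is positive exactly when $\F^*$ is ample. This covers the twistor space $\PP^{3|4}$, every sub-supermanifold of $\PP^{N|m}$ of odd dimension $m$, and Manin's $\Pi$-projective spaces, for which $\F=\Omega^1_{\PP^n}$. It also covers both non-projective examples studied in detail in \cite{CNR}, where $\F$ is $\OO_{\PP^2}(-1)\oplus\OO_{\PP^2}(-2)$ or $\Omega^1_{\PP^2}$.
\end{example}

The diagonal is locally cut out by $n$ even and $m$ odd differences of coordinates. Their Koszul resolution gives the local Hochschild-Kostant-Rosenberg isomorphism of algebras
\[
\bigoplus_k\mathcal Ext^k(\OO_\Delta,\OO_\Delta)\cong\Sym(\Pi\T_\M),
\]
with our sign convention. It is canonical, because it is so in degrees $0$ and $1$. The restriction of this resolution to $\{x\}\times\M$ resolves $\C_x$. Hence
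\[
R_x:=\Ext^*(\C_x,\C_x)\cong\Sym\F^*(x)\otimes\textstyle\bigwedge\T_Y(x),
\]
and the natural transformation defined by $a\in A^{k,l}$ acts on $\C_x$ as the value $a(x)\in R_x$ of the local class of $a$, once $\B$ is trivialized near $x$. Taking local classes gives multiplicative maps
\begin{equation}\label{edge}
A^{k,l}\longrightarrow H^0(\M,\Sym^k(\Pi\T_\M)\otimes\B^l)\longrightarrow H^0(\Z,\OO(k,l))\longrightarrow H^0(Z,H_{k,l}).
\end{equation}
We call the composite $\sigma$ the \emph{symbol}. For homogeneous $a\in A^{k,l}$, let $C(a)\in D(\M\times\M)$ be the cone of $a$, with the parity of the target changed if $a$ is an odd morphism. The next lemma needs no positivity.

\begin{lemma}[Symbols]\label{symbols}
Let $a,a_1,\dots,a_r$ be homogeneous elements of $A$ of positive degree in $k$.
\begin{enumerate}
\item The element $a$ is nilpotent if and only if $\sigma(a)=0$.
\item The complex $Q=C(a_1)*\dots*C(a_r)$ is perfect if and only if $\sigma(a_1),\dots,\sigma(a_r)$ have no common zero on $Z$.
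\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nilpotent element has zero symbol, since $Z$ is reduced. If $\sigma(a)=0$, the local class of $a$ lies in the nilpotent ideal generated by $\J$ and the $\xi_i$. So some power of $a$ has zero local class. The local-to-global spectral sequence for $\Ext$ is multiplicative and has at most $n+1$ non-zero columns, so a further power vanishes.

(2) The complex $Q$ is an iterated cone of twists of $\OO_\Delta$, so it is bounded, coherent and supported on the diagonal. By minimal free resolutions, it is perfect if and only if
\[
\Ext^*(Q,\C_{(x,x)})=\Ext^*(\Phi_Q(\C_x),\C_x)
\]
is finite-dimensional for every $x$. Put $N_0=\C_x$, $N_i=\Phi_{C(a_i)}(N_{i-1})$ and $E_i=\Ext^*(N_i,\C_x)$. Then $E_0=R_x$, and $N_i$ is the cone of $a_i$ acting on $N_{i-1}$. By naturality, the induced map on $E_{i-1}$ is multiplication by $a_i(x)$, up to signs. Ignoring shifts, we get exact sequences of $R_x$-modules
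\[
0\longrightarrow E_{i-1}/a_i(x)E_{i-1}\longrightarrow E_i\longrightarrow\{e\in E_{i-1}:a_i(x)e=0\}\longrightarrow0 .
\]
By induction each $E_i$ is finitely generated. By Nakayama's lemma, its support in the vector space $\F(x)$ is the intersection of the support of $E_{i-1}$ with the zero locus of $\sigma(a_i)$. So $E_r$ is finite-dimensional exactly when the symbols have no common zero in $\F(x)\smallsetminus\{0\}$.
\end{proof}

\begin{lemma}[The coordinate ring of $\Z$]\label{coord}
Suppose that $H_{k_0,l_0}$ is ample, with $k_0>0$ and $l_0\ge0$, and fix $c\ge0$. For $j\gg0$ and $(k,l)=(jk_0+c,jl_0)$, the map $A^{k,l}\to H^0(\Z,\OO(k,l))$ is bijective, and $\sigma:A^{k,l}\to H^0(Z,H_{k,l})$ is surjective.
\end{lemma}

\begin{proof}
The graded pieces of the $\J$-adic filtration of $\Sym^q(\Pi\T_\M)$ are sums of bundles $G\otimes\Sym^{q-s}\F^*$, with $G=\bigwedge^h\F\otimes\bigwedge^s\T_Y$. Only finitely many $G$ occur. For $|q-k|\le n$, $i>0$ and $j\gg0$, Serre vanishing gives
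\[
H^i(Y,G\otimes\Sym^{q-s}\F^*\otimes B^{2\varepsilon l})
=H^i(Z,p^*G\otimes L^{q-s-jk_0}\otimes H_{k_0,l_0}^{\,j})=0,
\]
because the exponent $q-s-jk_0$ takes finitely many values. The local-to-global spectral sequence then shows that the first map in \eqref{edge} is bijective. The second is bijective because $\pi_*\OO_\Z(k)=\Sym^k(\Pi\T_\M)$ for $k\ge n$. The third is surjective by Serre vanishing for the graded pieces of the nilpotent ideal of $\OO_\Z$.
\end{proof}

\section{Reconstructing $\M$ from its Derived Category}

\subsection{The Reconstruction Theorem}

For $m\ge2$, call a $\PP^{m-1}$-bundle map $p':Z\to Y'$ onto a projective manifold \emph{admissible} if $L$ restricts to $\OO(1)$, and $p^*B$ to $\OO$, on its fibres. We identify maps that differ by an isomorphism of the target. The map $p$ is admissible.

\begin{theorem}[Reconstruction]\label{main}
Let $\M$ be a positive supermanifold of dimension $n|m$, and let $\M'$ be any Fourier-Mukai partner of $\M$. Then $\M'$ is positive of dimension $n|m$, and there is an isomorphism $\Z'\cong\Z$ whose reduction identifies $L'$ with $L$ and $p'^*B'$ with $p^*B$. If $m=1$, then $\M'\cong\M$. If $m\ge2$, then $p'$ becomes an admissible map on $Z$, and
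\[
\M'\cong(Y',\,p'_*\OO_\Z).
\]
There are finitely many admissible maps, so $\M$ has finitely many partners up to isomorphism.
\end{theorem}

Nothing is assumed about $\M'$, and the main point is to transfer positivity to it. As ampleness is an open condition, we may take $t\neq0$ in the definition. We then choose $\varepsilon$ and $k_0,l_0>0$ such that $H_{k_0,l_0}$ is ample. By Lemma \ref{coord} there is a multiple $(k,l)$ of $(k_0,l_0)$ such that $H_1=H_{k,l}$ and $H_2=H_{k+1,l}$ are very ample and all their sections are symbols.

\begin{lemma}\label{map}
We have $m'\geq1$, and there is a surjective morphism $f:Z'\to Z$ with $f^*L\cong L'$ and $f^*p^*B^{2l}\cong p'^*B'^{2l}$.
\end{lemma}

\begin{proof}
By \eqref{ringiso} and Lemma \ref{symbols}(1), for homogeneous $a$ of positive degree in $k$,
\begin{equation}\label{transfer}
\sigma(a)=0\quad\Longleftrightarrow\quad\sigma(a')=0 .
\end{equation}
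In particular $Z'$ is non-empty, so $m'\ge1$.

Fix $i\in\{1,2\}$, and choose $a_0,\dots,a_r\in A$ of even total parity whose symbols form a basis of $H^0(Z,H_i)$. By Lemma \ref{symbols}(2), the convolution of the $C(a_h)$ is perfect. The equivalence $\Theta$ preserves compact objects, so the convolution of the $C(a'_h)$ is perfect too. By the same lemma the $\sigma(a_h')$ have no common zero. They define $f_i:Z'\to\PP^r$ with $f_i^*\OO(1)\cong H_i'$. By \eqref{transfer}, the sections $\sigma(a_h)$ and the sections $\sigma(a'_h)$ satisfy the same homogeneous polynomial equations. So the image of $f_i$ is exactly $Z\subset\PP^r$.

A ratio $s_1/s_2$ of sections of $H_1$ can be written as $g_1/g_2$, where $g_1,g_2$ are forms of the same degree in the sections of $H_2$. By \eqref{transfer}, the relation $s_1g_2=s_2g_1$ also holds for the corresponding sections on $Z'$. Thus $f_1$ and $f_2$ induce the same map of function fields, and $f_1=f_2=:f$. The isomorphisms $f^*H_i\cong H'_i$ for $i=1,2$ give the claim.
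\end{proof}

\begin{lemma}\label{etale}
We have $m'=m$, and $f$ is \'etale.
\end{lemma}

\begin{proof}
Since $n=n'$ and $f$ is surjective, $m'\ge m$. For the opposite inequality we may assume $m'\ge2$. Let $G\cong\PP^{m'-1}$ be a general fibre of $p'$. As $f^*L|_G=\OO(1)$, the map $f|_G$ is finite. So at a general point of $G$, the differential $df$ is surjective and its restriction to $\T_G$ is injective. Let $\ell\subset G$ be a line through such a point. Then
\[
df:\T_G|_\ell\longrightarrow f^*\T_Z|_\ell
\]
is an injection of sheaves. The trivial bundle $(\T_{Z'}/\T_G)|_\ell$ maps generically onto its cokernel, so the cokernel has non-negative degree. Now $\T_G|_\ell$ has degree $m'$, while $f^*\T_Z|_\ell$ has degree $m$ by \eqref{KZ} and Lemma \ref{map}. Hence $m=m'$.

It follows that $f$ is generically finite. Its Jacobian is a non-zero section of $K_{Z'}\otimes f^*K_Z^{-1}$, which is a torsion line bundle by \eqref{KZ}. Since $Z'$ is proper, such a section vanishes nowhere.
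\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{etale} the map $f$ is finite, so $H_1'=f^*H_1$ is ample and $\M'$ is positive. Lemma \ref{coord} now applies to both $\M$ and $\M'$. Together with \eqref{ringiso}, it gives an isomorphism of graded superalgebras
\[
\bigoplus_{j\ge j_0}H^0(\Z,\OO(jk_0,jl_0))\cong\bigoplus_{j\ge j_0}H^0(\Z',\OO(jk_0,jl_0))
\]
for some $j_0$. A supermanifold is the $\Proj$ of the section ring of any even invertible sheaf with ample reduction, and $\Proj$ ignores finitely many degrees. So $\Z'\cong\Z$. The reduction of this isomorphism pulls $\sigma(a)$ back to $\sigma(a')$, and hence equals $f$. It identifies $L$ with $L'$, and then $p^*B$ with $p'^*B'$ by \eqref{KZ}.

If $m=1$, then $(Z,L)=(Y,\F^*)$, and this pair determines $\M$. If $m\ge2$, then $H^0(\PP^{m-1|n},\OO)=\C$, so $\OO_{\M'}=\pi'_*\OO_{\Z'}$. The direct image of a sheaf of algebras depends only on the underlying continuous map, which is $p'$. This proves the formula for $\M'$. The manifold $Y'$ is projective because the ample $\mathbb Q$-twisted bundle $\F'^*\langle tB'\rangle$ has ample determinant. So $p'$ is admissible.

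Finally, a line in a fibre of an admissible map has degree $k$ with respect to $H_1$. Such lines therefore lie in finitely many numerical classes. An admissible map contracts exactly the curves whose class is proportional to that of its lines, so this class determines it.
\end{proof}

\subsection{Uniqueness and splitting}

\begin{corollary}[Uniqueness]\label{unique}
A positive supermanifold $\M$ is isomorphic to all its partners in each of the following cases:
\begin{enumerate}
\item $B$ has non-zero degree on every rational curve in $Y$, for instance $B$ or $B^{-1}$ is ample;
\item $m>n$;
\item $\Pic Y\cong\mathbb Z$ and $\F^*$ is a direct sum of ample line bundles.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $m\ge2$ and that the partner $\M'$ has $p'\ne p$. Then $p$ is finite on each fibre $G\cong\PP^{m-1}$ of $p'$, and $p^*B$ is trivial on $G$. This is impossible in case (1).

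In case (2) we get $m=n+1$ and a finite surjection $\PP^n\to Y$. By Lazarsfeld's theorem \cite{Laz}, $Y\cong\PP^n$. Then $B$ is trivial, and $\F^*$ is ample of rank $n+1$ with determinant $\OO(n+1)$. So $\F^*(-1)$ is trivial on every line, hence trivial \cite{OSS}. The obstructions to splitting \cite{Green} lie in $H^1(\T_Y\otimes\bigwedge^{2j}\F)$ and $H^1(\F^*\otimes\bigwedge^{2j+1}\F)$ for $j\ge1$, and these groups vanish. Thus $\M\cong\PP^{n|n+1}$, and by symmetry the same holds for $\M'$.

In case (3), write $\F^*=\bigoplus L_i$. If $L_1$ has larger degree than $L_2$, then $p^*L_1|_G$ has degree at least $2$, so the natural map $p^*L_1\to L$ vanishes on $G$. This is impossible, as the fibres $G$ cover $Z$. So the $L_i$ are all equal and $Z=Y\times\PP^{m-1}$. This variety has Picard number two, so $p'$ is the second projection. Then $n=m-1$, and case (2) applies.
\end{proof}

\begin{corollary}[Splitting is a derived invariant]\label{split}
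Every partner of a split positive supermanifold is split.
\end{corollary}

\begin{proof}
We may assume $m\ge2$. Give $\F\subset\OO_\M$ weight $1$. Then the $y_i$ have weight $-1$ and the $\xi_i$ have weight $0$. So $\OO_\Z$ is a graded sheaf of algebras, with even local coordinates of weight $0$ and odd local coordinates of weight $1$. The sheaf $\OO_{\M'}=p'_*\OO_\Z$ inherits this grading. As $\pi'$ is smooth, $p'^*\F'$ injects into the fermionic sheaf of $\Z$. Hence $\J'^i/\J'^{i+1}$ has pure weight $i$, and the grading splits the $\J'$-adic filtration multiplicatively.
\end{proof}

\begin{remark}
We do not prove that every admissible map comes from a partner, and our method says nothing about Calabi-Yau supermanifolds for which $\F^*$ is not ample. Manifolds with two admissible maps are of the kind studied by Kanemitsu \cite{Kan} as exceptional divisors of simple flops. This suggests the following analogue of the conjecture that flops induce derived equivalences.
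\end{remark}

\begin{problem}
Let $\M,\M'$ be positive supermanifolds of dimension $n|m$ with $(\Z,\OO_\Z(1))\cong(\Z',\OO_{\Z'}(1))$. Are they partners?
\end{problem}

\section{Equivalences by Odd Radon Transforms}

To construct partners we use a criterion in the spirit of \cite{BOflop}.

\begin{prop}\label{criterion}
Let $\W\subset\M\times\M'$ be a closed sub-supermanifold whose projections $\alpha:\W\to\M$ and $\beta:\W\to\M'$ are smooth, with all fibres isomorphic to $\PP^{d|d}$. Write $\W_x\subset\M'$ for the fibre of $\alpha$ over $x$. Suppose that $\Ext^*(\OO_{\W_x},\OO_{\W_y})=0$ for all $x\neq y$, and that the same holds for the fibres of $\beta$. Then $\Phi=\Phi_{\OO_\W}=\beta_*\alpha^*$ is an equivalence.
\end{prop}

\begin{proof}
We have $H^*(\PP^{d|d},\OO)=\C$, so $\Phi(\OO_\M)=\OO_{\M'}$ by base change. Let $\Phi^R=\alpha_*\beta^!$ be the right adjoint of $\Phi$, and consider the bounded coherent complex $N=\Phi^R\Phi(\C_x)$. For $y\ne x$ we have $\Ext^*(\C_y,N)=0$ by hypothesis. Hence $\Ext^*(P_y,N)=0$, and $N$ vanishes near $y$ by Nakayama's lemma. So $N$ is supported at $x$. Moreover
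\[
H^*(\M,N)=\Ext^*(\Phi(\OO_\M),\Phi(\C_x))=H^*(\W_x,\OO)=\C .
\]
Thus $N\cong\C_x$, and the unit $\C_x\to N$, being non-zero, is an isomorphism.

Both $\Phi$ and $\Psi=\alpha_*\beta^*$ preserve perfect complexes. On these, the left adjoint of $\Phi$ is $\Phi^L(Q)=\Psi(Q^\vee)^\vee$. For $P$ perfect, the counit $\Phi^L\Phi(P)\to P$ induces a bijection on $\Ext^*(-,\C_x)$ for every $x$, by what we have just shown. So it is an isomorphism, and $\Phi$ is fully faithful on perfect complexes. By symmetry so is $\Psi$, and hence so is $\Phi^L$. Therefore $\Phi$ is an equivalence on perfect complexes. As it commutes with direct sums, it is an equivalence.
\end{proof}

\begin{lemma}\label{orth}
Let $S_1,S_2\subset\M'$ be closed sub-supermanifolds with $S_2\cong\PP^{d|d}$, $d\ge1$. Suppose that $S=S_1\cap S_2$ is an odd hyperplane $\PP^{d|d-1}$ of $S_2$, and that the excess conormal bundle
$\mathcal K=\ker(N^*_{S_1/\M'}|_S\to N^*_{S/S_2})$ is trivial on $\PP^d$. Then $\Ext^*(\OO_{S_1},\OO_{S_2})=0$.
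\end{lemma}

\begin{proof}
Locally we can choose equations for $S_1$ of which one restricts to the equation $\eta$ of $S$ in $S_2$, while the others vanish on $S_2$. The Koszul resolution shows that $\mathcal G_j=\mathcal Tor_j(\OO_{S_1},\OO_{S_2})$ is the $j$-th super exterior power of $\mathcal K$. So $\mathcal G_j$ is locally free on $S$ and trivial on $\PP^d$. Since $\eta$ is odd, $R\mathcal Hom_{S_2}(\OO_S,\OO_{S_2})$ is the ideal $(\eta)\cong\Pi\OO_S(-1)$, placed in degree zero. Hence
\[
\Ext^*_{S_2}(\mathcal G_j,\OO_{S_2})=H^*(S,\Pi\mathcal G_j^*(-1)).
\]
The sheaf on the right is filtered by sums of $\OO_{\PP^d}(-i)$ with $1\le i\le d$, so these groups vanish. They form the second page of a spectral sequence converging to $\Ext^*(\OO_{S_1},\OO_{S_2})$.
\end{proof}

For a locally free sheaf $\E$, let $\PP(\E)$ be the bundle of its subspaces of rank $1|0$.

\begin{theorem}[Odd Radon transform]\label{radon}
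If $\E$ is locally free of rank $r|r$, $r\ge2$, on a supermanifold $\mathcal N$, then $\PP(\E)$ and $\PP(\Pi\E^*)$ are partners.
\end{theorem}

\begin{proof}
The pairing of $\E$ with $\Pi\E^*$ defines one odd equation on $\PP(\E)\times_{\mathcal N}\PP(\Pi\E^*)$. Let $\W$ be its zero locus. Locally the equation can be solved for an odd fibre coordinate of either factor. So both projections are smooth, and their fibres are odd hyperplanes $\PP^{r-1|r-1}\subset\PP^{r-1|r}$. Two different fibres are disjoint unless they lie over the same point of $\mathcal N$. In that case they meet in $\PP^{r-1|r-2}$, and $\mathcal K$ is the trivial bundle given by the cotangent space of $\mathcal N$. Now apply Lemma \ref{orth} and Proposition \ref{criterion}.
\end{proof}

\begin{remark}
When $\mathcal N$ is a point, this is the counterpart under Koszul duality \cite{BGG} of the equivalence for the standard flop \cite{BOflop}. For $r=4$ it exchanges super twistor space with its dual, a symmetry discussed in \cite{AV}.
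\end{remark}

\begin{example}[Partners with different reduced manifolds]
Take $\mathcal N=\PP^2$ and $\E=\Omega^1_{\PP^2}\oplus\Pi\OO^{\oplus2}$. We obtain two split Calabi-Yau partners of dimension $3|2$. One lies over the flag threefold, with $\F^*=\OO(1,1)^{\oplus2}$. The other lies over $\PP^2\times\PP^1$, with $\F^*=\T_{\PP^2}\boxtimes\OO(1)$. Both are positive, so the map $p'$ in Theorem \ref{main} cannot always be taken to be $p$.
\end{example}

\section{Non-Projected Calabi-Yau Supermanifolds over $\PP^1\times\PP^1$}

For $a,b\in\C$, consider the changes of coordinates
\begin{align*}
\rho_1:(u,v\,|\,\theta_0,\theta_1)&\longmapsto\Big(-\frac1u,\ v+a\frac{\theta_0\theta_1}{u}\ \Big|\ \frac{\theta_0}{u},\frac{\theta_1}{u}\Big),\\
\rho_2:(u,v\,|\,\theta_0,\theta_1)&\longmapsto\Big(u+b\frac{\theta_0\theta_1}{v},\ -\frac1v\ \Big|\ \frac{\theta_0}{v},\frac{\theta_1}{v}\Big).
\end{align*}
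They commute, since both composites give
\[
\Big(-\frac1u+b\frac{\theta_0\theta_1}{u^2v},\ -\frac1v+a\frac{\theta_0\theta_1}{uv^2}\ \Big|\ \frac{\theta_0}{uv},\frac{\theta_1}{uv}\Big).
\]

\begin{definition}[The supermanifolds $\M_{a,b}$]
We denote by $\M_{a,b}$ the supermanifold glued from four copies of $\C^{2|2}$ with coordinates $\rho_1^i\rho_2^j(u,v\,|\,\theta_0,\theta_1)$, for $i,j\in\{0,1\}$.
\end{definition}

\begin{prop}\label{family}
Every supermanifold with $Y=\PP^1\times\PP^1$ and $\F=\OO(-1,-1)^{\oplus2}$ is some $\M_{a,b}$. All of them are Calabi-Yau, and $\M_{a,b}$ is non-projected exactly when $(a,b)\neq(0,0)$. In that case:
\begin{enumerate}
\item $\M_{a',b'}\cong\M_{a,b}$ if and only if $(a',b')$ is a non-zero multiple of $(a,b)$ or of $(b,a)$;
\item $\M_{a,b}$ is projective if and only if $a/b$ is a positive rational number.
\end{enumerate}
\end{prop}

\begin{proof}
The transition functions show that $\M_{a,b}$ has the stated $Y$ and $\F$, and that its class $\omega$ has coordinates $(a,b)$ in
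\[
H^1(\T_Y\otimes K_Y)=H^1(\OO(-2,0))\oplus H^1(\OO(0,-2))\cong\C^2 .
\]
This group is $H^{1,1}(Y)$, on which the identity component of $\operatorname{Aut}Y$ acts trivially. Automorphisms of $\F$ act through their determinant, and exchanging $u$ with $v$ exchanges $a$ with $b$. This gives the classification and (1). Since $H^1(K_Y)=0$, an even invertible sheaf is determined by its reduction. As $B$ is trivial, $\M_{a,b}$ is Calabi-Yau.

Lift the transition functions of $\OO_Y(k,l)$ by using the $k$-th power of the first coordinate for each step $\rho_1$, and the $l$-th power of the second coordinate for each step $\rho_2$. The ratio of the two ways around the square of charts is
\[
1+(la-kb)\frac{\theta_0\theta_1}{uv}.
\]
The section $\theta_0\theta_1/uv$ generates $H^2(K_Y)$. So $\OO_Y(k,l)$ extends if and only if $la=kb$, which gives (2).
\end{proof}

\begin{theorem}[Three partners]\label{three}
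If $a+b+c=0$, then $\M_{a,b}$, $\M_{b,c}$ and $\M_{c,a}$ are Fourier-Mukai partners.
\end{theorem}

\begin{proof}
By symmetry it is enough to treat $\M=\M_{a,b}$ and $\M'=\M_{c,b}$. Let $(u',w\,|\,\eta_0,\eta_1)$ be the coordinates on $\M'$. We use three changes of coordinates on $\M\times\M'$:
\begin{itemize}
\item $\mu_u$ is $\rho_1$ on both factors;
\item $\mu_v$ is $\rho_2$ on $\M$, together with $(\eta_0,\eta_1)\mapsto(\eta_1,-\eta_0)$;
\item $\mu_w$ is $\rho_2$ on $\M'$, together with $(\theta_0,\theta_1)\mapsto(\theta_1,-\theta_0)$.
\end{itemize}
They commute. Applying each at most once gives eight charts, which cover the locus $u=u'$ of the reduced manifold. In each chart, written in its own coordinates, we impose the equations
\[
e:=u-u'+b\,\theta_1\eta_1=0,\qquad s:=\theta_0+w\theta_1+\eta_0+v\eta_1=0 .
\]
Substitution gives
\begin{gather*}
s\circ\mu_v=\frac sv,\qquad e\circ\mu_v=e-\frac bv\,\theta_1s,\qquad
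s\circ\mu_w=\frac sw,\qquad e\circ\mu_w=e-\frac bw\,s\,\eta_1,\\
e\circ\mu_u=\frac e{uu'},\qquad
s\circ\mu_u=\frac{(u'+a\theta_1\eta_1)\,s+(\eta_0+v\eta_1)\,e+(a+b+c)\,\eta_0\eta_1\theta_1}{uu'} .
\end{gather*}
Since $a+b+c=0$, the ideals $(e,s)$ agree on adjacent charts. The overlap of any two charts lies in the charts between them, so the ideals glue. They define a closed sub-supermanifold $\W\subset\M\times\M'$ of codimension $1|1$.

The equations can be solved for $(u',\eta_0)$ or for $(u,\theta_0)$, so both projections are smooth. The fibre over a point $(u,v)$ of $\M$ is given by $u'=u$ and $\eta_0+v\eta_1=0$. It is a copy of $\PP^{1|1}$ with coordinates $(w\,|\,\eta_1)$. Two different fibres are either disjoint or meet in a reduced line of a ruling of $Y'$. In the second case $\mathcal K$ is the conormal bundle of that line in $Y'$, which is trivial. The same holds for the other projection, so Lemma \ref{orth} and Proposition \ref{criterion} apply.
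\end{proof}

\begin{corollary}[Projectivity is not a derived invariant]
The projective Calabi-Yau supermanifold $\M_{1,1}$ is derived equivalent to the non-projective supermanifold $\M_{1,-2}$.
\end{corollary}

\section{Derived Equivalence versus Isomorphism}

We now return to odd dimension $2$, the setting of \cite{CNR}.

\begin{question}
When are two positive non-projected Calabi-Yau supermanifolds of odd dimension $2$ derived equivalent?
\end{question}

The equivalences of Theorem \ref{three} account for all the non-isomorphic pairs.

\begin{theorem}[Derived Torelli theorem in odd dimension $2$]\label{torelli}
Let $\M$ be a non-projected Calabi-Yau supermanifold of dimension $n|2$ with $\F^*$ ample.
\begin{enumerate}
\item If $Y\not\cong\PP^1\times\PP^1$, then every partner of $\M$ is isomorphic to $\M$.
\item If $Y\cong\PP^1\times\PP^1$, then $\M\cong\M_{a,b}$ for some $(a,b)\ne(0,0)$. Its partners are exactly $\M_{a,b}$, $\M_{b,c}$ and $\M_{c,a}$, where $c=-a-b$.
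\end{enumerate}
\end{theorem}

\begin{proof}
Let $\M'$ be a partner. By Theorem \ref{main} and Corollary \ref{split}, it is non-projected of dimension $n|2$, with $\F'^*$ ample and $B'$ trivial. So $Y$ and $Y'$ are Fano. The obstruction class of $\M$ is a non-zero element
\[
\omega\in H^1(\T_Y\otimes K_Y)=H^{n-1,1}(Y),
\]
which forces $n\ge2$.

\smallskip
\noindent$\mathbf{n\ge3}$. A Fano manifold has $H^{n-2,0}=0$, and hence $H^{n,2}=0$. The projective bundle formula for $p'$ then gives $H^{n-1,1}(Z)=p'^*H^{n-1,1}(Y')$, so $p^*\omega=p'^*\gamma$ for some $\gamma$. As $H^{n,2}(Y)=0$, the class $\omega$ is primitive. The Hodge-Riemann relations give $\omega\wedge\bar\omega\ne0$. Thus
\[
p^*(\omega\wedge\bar\omega)=p'^*(\gamma\wedge\bar\gamma)
\]
is a non-zero multiple both of the class of a fibre of $p$ and of the class of a fibre of $p'$. So $p'=p$ and $\M'\cong\M$.

\smallskip
\noindent$\mathbf{n=2}$. The line bundle $K_Y^{-1}=\det\F^*$ has degree at least $2$ on every smooth rational curve. So the del Pezzo surface $Y$ has no $(-1)$-curves, and it is $\PP^2$ or $\PP^1\times\PP^1$.

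Suppose $Y=\PP^2$. Then $\F^*$ has splitting type $(1,2)$ on every line. By Van de Ven's theorem on uniform bundles \cite{OSS}, it is $\OO(1)\oplus\OO(2)$ or $\T_{\PP^2}$. The first case is covered by Corollary \ref{unique}(3). In the second case $Z$ is the flag threefold with $L=\OO(1,1)$, and either of its two projections gives $(Y',\F')\cong(\PP^2,\Omega^1_{\PP^2})$. Since $H^{1,1}(\PP^2)=\C$, there is only one non-projected supermanifold with these data; it is identified with $\PP^2_\Pi$ in \cite{CNR}. This proves (1).

Suppose $Y=\PP^1\times\PP^1$. Then $\F^*(-1,-1)$ is trivial on all lines of both rulings, hence trivial. So $\M\cong\M_{a,b}$ and $Z=(\PP^1)^3$. This variety has exactly three $\PP^1$-bundle maps, all onto $\PP^1\times\PP^1$. Hence $\M$ has at most three partners, and all belong to the same family. If the three supermanifolds of Theorem \ref{three} are pairwise non-isomorphic, we are done. Otherwise, by Proposition \ref{family}(1), the triple $(a,b,c)$ is, up to order and scale, one of
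\[
(1,1,-2),\qquad(1,-1,0),\qquad(1,\zeta,\zeta^2),\quad\zeta=e^{2\pi i/3}.
\]
In the first two cases Theorem \ref{three} gives two isomorphism classes, and we may replace $\M$ by its partner $\M_{1,\pm1}$. This has an automorphism exchanging the two rulings. The induced automorphism of $\Z$ exchanges the two maps $p'\neq p$, so there are at most two partners, as required. In the last case, a partner must again have a triple of the last type, because the partners of all the other $\M_{a',b'}$ have just been listed. This proves (2).
\end{proof}

\begin{corollary}
For $(a,b),(a',b')\neq(0,0)$, the supermanifolds $\M_{a,b}$ and $\M_{a',b'}$ are derived equivalent if and only if the cubics $y^2=(x-a)(x-b)(x+a+b)$ and $y^2=(x-a')(x-b')(x+a'+b')$ have the same $j$-invariant in $\C\cup\{\infty\}$.
\end{corollary}

\begin{proof}
The $j$-invariant classifies non-zero unordered triples with sum zero, up to scale.
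\end{proof}

\end{document}
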